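# Resummation for prompt $J/\psi$ production in association with a Higgs boson via gluon fusion at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** The top-loop contribution to $J/\psi+H$ production has so far been calculated only at leading order in NRQCD. The two published direct cross sections, 45.34 fb and 1.53 fb, differ by a factor of 30. We resum the logarithms of $m_H/m_c$ to all orders and obtain a closed formula for the transverse-momentum and rapidity distribution. For transverse momenta of the order of the charmonium mass, it contains all leading logarithms at $N_c=3$, apart from colour-suppressed Glauber terms that start four orders beyond the Born term. For larger transverse momenta, and for the total cross section, it has next-to-double-logarithmic accuracy with full colour and top-mass dependence. It also fixes the scale of each of the four powers of $\alpha_s$. With a simple model of the gluon luminosity, we estimate 14 fb for direct and 20 fb for prompt production at 14 TeV, in place of the leading-order prompt value of 68.58 fb.

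## I. Introduction

Charmonium production has been a testing ground for QCD since the discovery of the $J/\psi$. In nonrelativistic QCD (NRQCD) [1], the cross section is a sum of perturbative coefficients for producing a $c\bar c$ pair in a Fock state $n$, multiplied by long-distance matrix elements (LDMEs). The colour-octet LDMEs must be fitted to data, and different fits disagree. Production together with a heavy boson is useful because it weights the Fock states differently from inclusive production [2].

Kniehl, Palisoc and Zwirner [3] studied $J/\psi+H$ with the Higgs boson radiated from the charm quark and found a negligible rate. Pan *et al.* [4] showed that radiation from a top loop is more than a thousand times larger. At 14 TeV with $p_T>3$ GeV they obtained 45.34 fb for direct and 68.58 fb for prompt production, about 97% of it from the ${}^3S_1^{(8)}$ state. More recently, Colpani Serri *et al.* [5] obtained $1.53^{+0.40}_{-0.29}$ fb for direct production at 13 TeV in the heavy-top limit.

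Both are leading-order (LO) calculations, and we know of no higher-order one. The LO rate is proportional to $\alpha_s^4$, which changes by a factor of 16 between the scales $m_H/2$ and $2m_c$. Each further order brings two logarithms of $m_H/m_c$. A fixed-order calculation therefore determines the rate poorly.

In this work we resum these logarithms. Our results are the distribution in Eq. (3) and the total cross section in Eq. (17).

We build on the following earlier work.

- Marchesini and Mueller [6] found that the multiplicity of slow heavy-quark pairs in $e^+e^-$ annihilation obeys a BFKL-type equation at large $N_c$. Marchesini and Onofri [7] solved it. We show that their solution, at the argument $4m_c^2/m_T^2$, gives the hadronic $p_T$ spectrum.
- The closure of such linear equations at finite $N_c$ is familiar from BFKL theory [8]. We verify it for our observable.
- For collinear logarithms we use coherent branching [9]. Our treatment of hard-collinear radiation is close to that used for subjet multiplicities in colour-singlet production [10] and for the Lund-plane density [11].

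## II. The details of the calculation framework

The prompt cross section includes feed-down from the higher charmonia:

$$
\sigma^{\rm prompt}=\sigma(J/\psi+H)+\sum_{\mathcal Q=\psi(2S),\,\chi_{cJ}}\sigma(\mathcal Q+H)\,{\rm Br}(\mathcal Q\to J/\psi+X). \tag{1}
$$

As in Ref. [4], all charmonia have mass $M=2m_c$, and we consider single parton scattering. Let $p_T$ be the transverse momentum of $\mathcal Q$, let $m_T^2=M^2+p_T^2$, and let $y=y_{\mathcal Q}-y_H$. We define

$$
u=\frac{M^2}{m_T^2},\quad \ell=\ln\frac{m_T}{M},\quad L=\ln\frac{m_H}{M},\quad \bar\alpha=\frac{C_A\alpha_s}{\pi},\quad r=\frac{C_F}{C_A},\quad 
R_{\mathcal Q}=\frac{\pi\alpha_s(M)}{3M^3}\big\langle\mathcal O^{\mathcal Q}[{}^3S_1^{(8)}]\big\rangle . \tag{2}
$$

Here $R_{\mathcal Q}$ is the probability that a gluon converts into $\mathcal Q$ [12]. For $m_T\ll m_H$ our result is

$$
\boxed{\;\frac{d\sigma}{d\ell\,dy}=\sigma_H\,R_{\mathcal Q}\;2\bar\alpha(m_T)\,\frac{\langle C\rangle}{C_A}\;e^{-2c_1\bar\alpha_*\ell}\,\Big[1+(rB_q-c_2)\,\bar\alpha_*\,\partial_\xi\Big]F(u,\xi)\;\theta(Y)\;} \tag{3}
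$$

where $\sigma_H$ is the inclusive $gg\to H$ cross section and

$$
\begin{gathered}
Y=L+B_g-\ell-|y|,\qquad \xi=\int_0^Y dX\,\bar\alpha\big(Me^{X+\ell/2}\big),\qquad \bar\alpha_*=\frac{\xi}{Y},\\
c_1=\frac{11}{12}+\frac{n_f}{6N_c^3},\qquad c_2=\frac{n_fC_F}{3C_A^2}.
\end{gathered}\tag{4}
$$

The function $F$ is

$$
\begin{gathered}
F(u,\xi)=\frac{2\pi}{u}\int_0^\infty dk\,\frac{k\sinh\pi k}{\cosh^2\pi k}\,P_{-\frac12+ik}\Big(\frac2u-1\Big)\,e^{\xi\chi(k)},\\
\chi(k)=2\psi(1)-2\,{\rm Re}\,\psi(\tfrac12+ik),
\end{gathered}\tag{5}
$$

with $P_{-1/2+ik}$ a Legendre function.

Equation (3) holds at fixed $y_H$, with $\sigma_H$ replaced by $d\sigma_H/dy_H$. The parton densities needed are those of the proton moving in the direction of $y$. Let $x$ be its Born momentum fraction, $f_g$ its gluon density, and $\Sigma$ its total quark and antiquark density. With the unregularized splitting functions and the densities at scale $m_H$,

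$$
B_g=\int_0^1 dz\left[\frac{P_{gg}(z)\,f_g(x/z)}{2C_A\,z\,f_g(x)}-\frac1{1-z}\right],\qquad 
B_q=\int_x^1 dz\,\frac{P_{gq}(z)\,\Sigma(x/z)}{2C_A\,z\,f_g(x)} . \tag{6}
$$

Finally, with $\mu_y=m_He^{-|y|}$ and $U$ the DGLAP evolution operator,

$$
\langle C\rangle=C_A-(C_A-C_F)\,w_q,\qquad 
w_q=\frac{[U_{gq}(m_H,\mu_y)\otimes\Sigma(\mu_y)](x)}{f_g(x,m_H)}=2\bar\alpha B_q|y|+\dots \tag{7}
$$

The accuracy of Eq. (3), counting $|y|$ as a logarithm, is as follows.

**(i)** For $p_T\lesssim M$ it contains all terms of relative order $(\alpha_sL)^n$, except for Glauber terms. These start at relative order $\alpha_s^4$ and vanish as $N_c\to\infty$.

**(ii)** For $M\ll p_T\ll m_H$ it contains all terms of relative order $\alpha_s^nL^{2n}$ and $\alpha_s^nL^{2n-1}$, with full colour. This is next-to-double-logarithmic (NDL) accuracy. It holds for $|y|\gg1$ and after integration over $y$.

The derivation uses NRQCD and collinear factorization, the soft current [13], energy-ordered soft-gluon evolution [14] and coherent branching [9].

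### A. Emission of the pair

Consider energetic partons with light-like directions $n_i$ and colour charges $\mathbf T_i$, where $\sum_i\mathbf T_i=0$. A soft $c\bar c$ pair of momentum $q$ is emitted through one virtual gluon, with amplitude factor [13]

$$
\frac{g^2}{M^2}\,\bar u\gamma_\mu t^av\,\sum_i T_i^a\,\frac{n_i^\mu}{n_i\cdot q}. \tag{8}
$$

A soft gluon does not resolve the top loop, so the dependence on $m_t$ stays in $\sigma_H$. At zero relative momentum, Eq. (8) produces only the ${}^3S_1^{(8)}$ state.

The other Born diagrams attach a parton of energy $E$ directly to the charm line and are suppressed by $M/E$. They matter only for $p_T\sim M$ at the ends of the rapidity range. Elsewhere, the other Fock states cost at least one more power of $\alpha_s$ with no logarithm. They therefore affect neither (i) nor (ii).

The current in Eq. (8) is conserved, so the polarization sum is $-g_{\mu\nu}$. With the phase space $dy\,dp_T^2/16\pi^2$, the number of mesons is

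$$
dN=\frac{\alpha_sR_{\mathcal Q}}{2\pi M^2}\,\langle\hat O\rangle\,dy\,dp_T^2,\qquad 
\hat O=-\sum_{i\ne l}\mathbf T_i\!\cdot\!\mathbf T_l\,G_{il}. \tag{9}
$$

At lowest order,

$$
G_{il}=u_{il}\equiv\frac{M^2\,n_i\cdot n_l}{2(n_i\cdot q)(n_l\cdot q)} .
$$

In the meson rest frame $u_{il}=\sin^2(\theta_{il}/2)$, and for the two beam directions $u_{12}=u$. Two incoming gluons give $\langle\hat O\rangle=2C_Au$. Hence $dN=R_{\mathcal Q}\,2\bar\alpha\,d\ell\,dy$, which is the lowest order of Eq. (3).

### B. Soft gluons at finite $N_c$

We work in the meson rest frame. Real and virtual gluons much softer than $M$ cancel, up to effects contained in the LDME. Harder gluons act as additional sources in Eq. (9).

A gluon $k$ of energy $\omega$ is emitted with the current $J^a=\sum_iT_i^a\,j_i$. The $j_i$ are real two-component vectors in polarization space, and

$$
(j_i-j_l)^2=2w_{il},\qquad w_{il}=\frac{u_{il}}{2u_{ik}u_{kl}} .
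$$

Including real and virtual gluons in an interval $d\ln\omega$ changes the operator for $m$ partons by [14]

$$
d\hat O_m=\frac{\alpha_s}{\pi}\,d\ln\omega\int\frac{d\Omega_k}{4\pi}\Big[J^a\hat O^{ab}_{m+1}J^b-\tfrac12\{J^aJ^a,\hat O_m\}\Big]. \tag{10}
$$

Here $\hat O^{ab}_{m+1}=\delta^{ab}\hat O_m+2if^{cab}\sum_iG_{ik}T_i^c$. The bracket therefore equals

$$
-\tfrac12[J^a,[J^a,\hat O_m]]+2\sum_iG_{ik}\,if^{cab}J^aT_i^cJ^b .
$$

Two identities evaluate it:

$$
[J^a,[J^a,\mathbf T_i\!\cdot\!\mathbf T_l]]=2N_c\,w_{il}\,\mathbf T_i\!\cdot\!\mathbf T_l,\qquad 
if^{cab}J^aT_i^cJ^b=-N_c\sum_{l\ne i}w_{il}\,\mathbf T_i\!\cdot\!\mathbf T_l . \tag{11}
$$

For the first, note that $T_i^a+T_l^a$ commutes with $\mathbf T_i\cdot\mathbf T_l$. The double commutator is then $(j_i-j_l)^2[T_i^a,[T_i^a,\mathbf T_i\cdot\mathbf T_l]]$, and the colour factor is $N_c\,\mathbf T_i\cdot\mathbf T_l$.

For the second, use $f^{cab}T^aT^b=\frac i2N_cT^c$ and separate three kinds of terms.

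- With neither current on $i$, only terms with both currents on the same parton survive. They give $-\frac{N_c}2\sum_{l\neq i} j_l^2\,\mathbf T_i\cdot\mathbf T_l$.
- With one current on $i$, the result is $N_c\sum_{l\neq i} j_i\cdot j_l\,\mathbf T_i\cdot\mathbf T_l$.
- With both currents on $i$, the result is $\frac{N_c}2j_i^2\,\mathbf T_i^2$. By colour conservation this is $-\frac{N_c}2j_i^2\sum_{l\neq i}\mathbf T_i\cdot\mathbf T_l$.

Their sum completes the square $(j_i-j_l)^2$.

Thus $\hat O$ keeps the form (9) for any $N_c$. With $d\xi=\bar\alpha(\omega)\,d\ln\omega$,

$$
\partial_\xi G_{il}=\int\frac{d\Omega_k}{4\pi}\,w_{il}\,\big[G_{ik}+G_{kl}-G_{il}\big]. \tag{12}
$$

This is the equation found at large $N_c$ in Ref. [6].

Equation (10) omits the Glauber phase between the incoming partons, which adds a term proportional to $i\pi\alpha_s[\mathbf T_1\cdot\mathbf T_2,\hat O]$. For three or fewer partons, every $\mathbf T_i\cdot\mathbf T_l$ is a multiple of the identity, so this term needs two real emissions. It is imaginary in a real colour basis, so it must act twice. It therefore first contributes at relative order $\alpha_s^4$, where it can be super-leading [15]. It vanishes in the planar limit, where the two operators commute. Each phase carries only one logarithm, so two of them cannot contribute at NDL accuracy.

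By rotational invariance, $G_{il}=u_{il}F(u_{il},\xi)$. We write the bracket of Eq. (12) as

$$
u_{ik}(F_{ik}-F_{il})+u_{kl}(F_{kl}-F_{il})+(u_{ik}+u_{kl}-u_{il})F_{il}.
$$

Set $u_{il}=u$ and $u_{ik}=u'$. The azimuthal average of $1/u_{kl}$ about $n_i$ is $1/|u-u'|$, and the remaining measure is $du'$. The first two terms contribute equally. The third, multiplied by $w_{il}$, averages to $uF(u)\,\theta(u'-u)/u'$. Hence

$$
\partial_\xi F=\mathcal KF\equiv\int_0^1du'\,\frac{F(u')-F(u)}{|u-u'|}+F(u)\ln\frac1u,\qquad F(u,0)=1 . \tag{13}
$$

Marchesini and Onofri [7] showed that $u^{-1}P_{-1/2+ik}(2/u-1)$ is an eigenfunction of $\mathcal K$ with eigenvalue $\chi(k)$. At $\xi=0$, Eq. (5) is Mehler's integral representation of $F=1$. It therefore solves Eq. (13).

Iterating Eq. (13) gives

$$
F=1+\xi\ln\frac1u+\frac{\xi^2}2F_2(u)+\dots,\qquad F_2=\tfrac12\ln^2u+\frac{\pi^2}6-{\rm Li}_2(1-u). \tag{14}
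$$

These terms, together with Eq. (7), fix the leading logarithms of the NLO and NNLO corrections.

### C. Rapidity dependence

Take $y>0$ and boost along the beam to the frame in which $y_{\mathcal Q}=0$. The forward-moving parton then has an energy of order $\mu_y=m_He^{-y}$. A wide-angle gluon much harder than this would require a much larger momentum fraction, which the falling parton densities suppress. The evolution (12) therefore runs from $M$ to $\mu_y$.

Emissions from the forward leg with $k_T\gg\mu_y$ move backward in this frame. Hard emissions with $k_T\ll\mu_y$ move forward. The coefficient $G_{il}$ depends only on directions and vanishes for parallel partons. So $\hat O$ sees only the total charges of the forward and backward bunches, which are opposite.

The sum over the contents of each bunch is inclusive and reproduces $\sigma_H$. The forward bunch has the charge of the incoming parton at the scale $\mu_y$, which is a quark with probability $w_q$. We obtain

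$$
\langle\hat O\rangle=2\langle C\rangle\,uF(u,\xi).
$$

For $\ell=O(1)$, the exponential and the derivative in Eq. (3) change this only by $O(\alpha_s)$ times a function of $\xi$. The same is true of the shifts by $B_g$ and $\ell$ in Eq. (4). This establishes (i).

### D. Large transverse momentum

In the frame $y_{\mathcal Q}=0$, each power of $\alpha_s$ brings at most one energy logarithm and one angular logarithm. An NDL term of order $\alpha_s^n$ therefore has either $n$ energy logarithms or $n$ angular logarithms. We treat the two classes in turn.

*Terms with $n$ energy logarithms* are those of Secs. II B and II C. Direct integration gives, up to terms vanishing as a power of $u$,

$$
\mathcal Ku^{-\delta}=\big[2\psi(1)-\psi(\delta)-\psi(1-\delta)\big]u^{-\delta}-\frac1\delta .
$$

The bracket is $1/\delta+O(\delta^2)$. Expanding in $\delta$ shows that $\mathcal K$ maps $(2\ell)^n/n!$ to $(2\ell)^{n+1}/(n+1)!+O(\ell^{n-2})$.

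Power-suppressed terms first appear in $F_2$, and $\mathcal K$ maps them to bounded functions. By induction, $\mathcal K^n1=(2\ell)^n/n!+O(\ell^{n-2})$. To NDL accuracy, therefore,

$$
F=\sum_{n\ge0}\frac{(2\xi\ell)^n}{(n!)^2}=I_0\big(2\sqrt{2\xi\ell}\big). \tag{15}
$$

*Terms with $n$ angular logarithms* follow from coherent branching. Let $R_{\mathcal Q}D_i(X,T)$ be the number of mesons per unit $\ln p_T$ in a jet of parton $i$, with energy $p_Te^X$ and opening angle $(M/p_T)e^T$. Initially $D_g(X,0)=\delta(X)$ and $D_q(X,0)=0$. The evolution equation is [9]

$$
\begin{aligned}
\partial_TD_g={}&\int_0^XdX'\,2\bar\alpha\big(Me^{X'+T}\big)D_g(X',T)\\
&-\frac{\alpha_s}{\pi}\Big[\Big(\frac{11C_A}6+\frac{n_f}3\Big)D_g-\frac{2n_f}3D_q\Big].
\end{aligned}\tag{16}
$$

The second line is already an NDL correction. In it we may use the double-logarithmic relation $D_q=r[D_g-\delta(X)]$, and it becomes $-a[c_1D_g+c_2\delta(X)]$ with $a=2\bar\alpha$.

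At fixed coupling, and to first order in $c_1$ and $c_2$, the Laplace transform in $X$ is

$$
\tilde D_g(s,T)=(1-ac_1T)\,e^{aT/s}-c_2\,s\,\big(e^{aT/s}-1\big).
$$

The jet starts from a primary emission at rapidity $y$, so $T=\ell$. A soft primary gluon has weight $a\,(\langle C\rangle/C_A)\,dy\,dX$ for $0<X<L-\ell-|y|$. Integrating over $X$ amounts to inverting $\tilde D_g/s$, which gives

$$
(1-ac_1\ell-c_2\partial_Y)\,I_0\big(2\sqrt{aY\ell}\big).
$$

The full weight of a collinear primary emission is $(\alpha_s/\pi)\,dy\,dz\,P(z)f(x/z)/[zf_g(x)]$. Its difference from the soft weight is concentrated at the upper end of the $X$ range and adds $a(B_gD_g+B_qD_q)$ there. The first term shifts the upper limit by $B_g$, as in Eq. (4). The second adds $rB_q\,\partial_YI_0$.

It remains to include the running coupling to first order. Consider a chain of one primary and $n$ further emissions. The $i$th coupling has scale $Me^{X_i+T_i}$, with $T_0=\ell$ and $X_n=0$. The other $n$ variables $X_i$ are ordered and uniform in $(0,Y)$. The other $n$ variables $T_i$ are ordered and uniform in $(0,\ell)$.

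The mean of $\sum_i(X_i+T_i)$ is thus $\ell+n(Y+\ell)/2$. The product of the couplings can be replaced by

$$
\bar\alpha(m_T)\,\big[\bar\alpha\big(Me^{(Y+\ell)/2}\big)\big]^n ,
$$

which is what the definition of $\xi$ in Eq. (4) provides.

Using Eq. (15) and $\partial_Y\simeq\bar\alpha_*\partial_\xi$, we recover Eq. (3) to NDL accuracy. The region where the primary emission has $k_T\sim m_H$ has no logarithmic extent, and it contributes beyond NDL after integration over $y$. This establishes (ii).

### E. Total cross section and matching

Impose a cut $\ell>\ell_c=O(1)$. We expand Eq. (3) using Eqs. (7) and (15) and integrate term by term with

$$
\int_{Y+\ell+|y|=L}d\ell\,d|y|\;Y^i\ell^j|y|^k=\frac{i!\,j!\,k!\;L^{i+j+k+2}}{(i+j+k+2)!}.
$$

Let $\kappa^2=2\bar\alpha(Me^{L/3})$, $\nu=\kappa L$ and $\beta_0=11-2n_f/3$. The series sum to

$$
\begin{aligned}
\frac{\sigma}{2\sigma_HR_{\mathcal Q}}={}&\cosh\nu-1+\kappa\Big\{B_g\sinh\nu-\ell_c\,\nu-\frac{c_1}2(\nu\cosh\nu-\sinh\nu)\\
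&-\Big(c_2+\frac{B_q}{N_c^2}\Big)(\sinh\nu-\nu)-\frac{\beta_0}{16C_A}\Big[\Big(1+\frac{\nu^2}3\Big)\sinh\nu-\nu\cosh\nu\Big]\Big\}+O(\kappa^2)
\end{aligned}\tag{17}
$$

at fixed $\nu$. Here $B_g$ and $B_q$ are averaged over $y_H$ and over the two protons.

The quark densities enter twice. Radiated quark jets add $rB_q$, while the smaller charge of an incoming quark subtracts $(1-r)B_q$. The two effects cancel up to $2r-1=-1/N_c^2$.

All information in an exact LO calculation is retained by matching:

$$
d\sigma^{\rm matched}=d\sigma^{(3)}+\frac{\sigma_H}{\sigma_H^{\rm LO}}\Big[d\sigma^{\rm LO}-\sigma_H^{\rm LO}R_{\mathcal Q}\,2\bar\alpha\,\theta(Y)\,d\ell\,dy\Big], \tag{18}
$$

where $d\sigma^{(3)}$ is Eq. (3). The bracket has no logarithmic enhancement in the total cross section.

## III. Numerical results

The numbers below are hand evaluations of the formulas above. They use a model luminosity and are estimates.

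We take the inputs of Ref. [4]:

- The masses and cut are $m_c=1.5$ GeV, $m_H=125$ GeV and $p_T>3$ GeV.
- The ${}^3S_1^{(8)}$ LDMEs of $J/\psi$, $\psi(2S)$ and $\chi_{cJ}$ are $11.2$, $2.0$ and $2.2(2J+1)$, in units of $10^{-3}\,{\rm GeV}^3$.
- The branching ratios to $J/\psi$ are 61.4% for $\psi(2S)$, and 1.40%, 34.3% and 19.0% for $\chi_{c0,1,2}$.

With $\alpha_s(M)=0.25$, these give $R^{\rm direct}=1.09\times10^{-4}$ and $R^{\rm prompt}=1.63\times10^{-4}$. We use $\sigma_H=54.67$ pb at 14 TeV [16]. This assumes that the large higher-order corrections to inclusive Higgs production are common to both processes. That assumption goes beyond NDL accuracy.

Inclusive Higgs production is dominated by Mellin moments near 2 [17]. We therefore model the gluon luminosity as $\tau^{-2}$, where $\tau=\hat s/s$, which gives $B_g=-11/12$. We neglect $B_q$, whose effect on Eq. (17) is colour suppressed.

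At physical masses $\kappa\simeq0.58$, and the truncated form (17) is not numerically usable; it is in fact negative. We integrate the unexpanded Eq. (3) instead. We take $n_f=5$, freeze $\bar\alpha_*=0.169$ (the value near 10 GeV), and use the three terms of Eq. (14), since $\xi\le0.42$.

Let $N=\sigma/(\sigma_HR)$, $Y_0=L+B_g-\ell$ and $\xi_0=\bar\alpha_*Y_0$. Then

$$
\begin{gathered}
\frac{dN}{d\ell}=4\bar\alpha(m_T)\,Y_0\,K,\\
K=e^{-2c_1\bar\alpha_*\ell}\Big[1+\xi_0\ell+\frac{\xi_0^2F_2}6-c_2\bar\alpha_*\Big(2\ell+\frac{\xi_0F_2}2\Big)\Big].
\end{gathered}\tag{19}
$$

**Table I.** The resummed spectrum and its ratio $K$ to the Born term with the same scales. The last two rows lie outside the range $m_T\ll m_H$ and serve only for the integral.

| $\ell$ | $p_T$ (GeV) | $\alpha_s(m_T)$ | $Y_0$ | $K$ | $dN/d\ell$ |
|---|---|---|---|---|---|
| 0.347 | 3.0 | 0.224 | 2.466 | 1.02 | 2.16 |
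| 0.963 | 7.3 | 0.189 | 1.850 | 0.91 | 1.22 |
| 1.580 | 14.2 | 0.164 | 1.233 | 0.73 | 0.56 |
| 2.196 | 26.8 | 0.145 | 0.617 | 0.52 | 0.18 |
| 2.813 | 49.9 | 0.130 | 0 | – | 0 |

Soft gluons raise the yield, while hard-collinear splitting lowers it and softens the spectrum. The rapidity distribution also becomes more central. At $p_T=3$ GeV, the correction factor falls from about 1.2 at $y=0$ to 0.9 at the edge. Simpson's rule applied to Table I gives $N=1.82$.

For the matching term we keep the contribution from $k_T\sim m_H$, in the heavy-top limit. We omit the region of forward mesons with $p_T\sim M$. The $gg\to Hg$ matrix element [18], weighted with our luminosity, gives the number of gluons with $k_T>k$:

$$
N^{(1)}=\bar\alpha\int_0^1\! dz\int_0^1\! d\lambda\;\frac{1+z^4+(1-z)^4[\lambda^4+(1-\lambda)^4]}{2(1-z)\,\lambda(1-\lambda)}\;\theta(k_T-k),
$$

where $k_T^2=m_H^2(1-z)^2\lambda(1-\lambda)/z$. Let $L_k=\ln(m_H/k)$, and drop powers of $k/m_H$. Then

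$$
\begin{aligned}
N^{(1)}&=\bar\alpha\Big[2L_k^2+\frac{\pi^2}6-\frac{11}{24}+\int_0^1dz\,(z^2-z^3-2z)\Big(4L_k+2\ln\frac{(1-z)^2}{z}\Big)\Big]\\
&=2\bar\alpha\Big[(L_k+B_g)^2+\frac{\pi^2}{12}+\frac{187}{144}\Big].
\end{aligned}\tag{20}
$$

The square, with $L_k=L-\ell_c$, is the lowest order of Eq. (3). The remaining constant adds 0.46 for $\alpha_s(m_H)=0.113$. Thus $N\simeq2.3$, which gives the last row of Table II.

**Table II.** Cross sections for $J/\psi+H$ via gluon fusion.

| Calculation | $\sqrt s$ | Direct (fb) | Prompt (fb) |
|---|---|---|---|
| LO [4] | 14 TeV | 45.34 | 68.58 |
| LO [5], different inputs | 13 TeV | 1.53 | – |
| Resummed and matched | 14 TeV | $\approx14$ | $\approx20$ |

The omitted terms have a natural size of $2\bar\alpha_*\approx1/3$, which is not a bound. The uncertainty of the LDMEs is additional.

Equation (20) also checks the normalization against both LO results, if a single coupling is used throughout.

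- Take $\alpha_s=0.125$, $M=3.1$ GeV, no cut, the LDME $9.03\times10^{-3}\,{\rm GeV}^3$ of Ref. [5], and $\sigma_H^{\rm LO}=15$ pb [16]. The result is 1.4 fb, close to their 1.53 fb.
- Take $\alpha_s=0.25$, the inputs of Ref. [4], and the correspondingly rescaled $\sigma_H^{\rm LO}=4\times17$ pb. The result is 29 fb.

The choice of scale can therefore account for most of the gap between the two published numbers. Ref. [4] does not state its renormalization scale, so we cannot confirm that this is the cause. Equation (3) removes the choice: two couplings belong at the Higgs scale, one at $m_T$, and one at $M$.

## IV. Summary and discussion

We have carried prompt $J/\psi+H$ production via gluon fusion from leading order to all orders in the logarithms of $m_H/m_c$. Equation (3) gives the distribution with leading-logarithmic accuracy for $p_T\lesssim M$ and NDL accuracy above that. Equation (17) gives the NDL total cross section, and Eq. (18) combines the resummation with any exact LO calculation.

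At this accuracy the rate is the inclusive Higgs cross section times a calculable yield. It depends on the ${}^3S_1^{(8)}$ LDMEs alone. The yield is insensitive to the top Yukawa coupling, so its ratio to $\sigma_H$ is a direct probe of these matrix elements.

Our estimate of about 20 fb for prompt production is roughly a third of the value in Ref. [4]. The direct rate is about nine times that of Ref. [5], whose inputs differ somewhat. A precise number requires Eq. (18) with fitted parton densities and the non-logarithmic NLO terms, which we have not calculated. A comparison with data must also include double parton scattering, which may be comparable at low $p_T$.
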